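# Noncrossing Supports of Dual Braids and Face Numbers of Positive Braid Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams computed the leading terms at $q=1$ of the noncrossing Hecke coefficients of pure braids, and deduced a signed subword formula for the HOMFLYPT polynomial at $z=0$. We prove two results that their method leaves open. First, we filter the Hecke algebra of any finite Coxeter group using the Cayley transform of a Coxeter element. The filtration is compatible with Cambrian rotation and forces coefficients to vanish identically in $q$. This gives a uniform proof of their conjecture on the noncrossing support of a pure dual generator. Second, we show that for every positive braid knot of genus $g$, the normalized $(a,z{=}0)$-HOMFLYPT polynomial counts the faces of a simplicial complex on $g$ vertices.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system of rank $r$ with reflections $T$, braid group $\mathbf B_W$, and Hecke algebra $\mathrm H_W$. Fix a standard Coxeter element $c$. Each $u$ in the noncrossing partition lattice $\mathrm{NC}(W,c)$ has a dual lift $\mathbf B_c(u)\in\mathbf B_W$. For $t\in T$, put $\mathbf t=\mathbf B_c(t)$. Section 2 contains the definitions.

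### 1.1. Dual Braids and Hecke Algebras

Defant and Williams [DW] expand products of the pure braids $\mathbf t^{\pm2}$ in the standard basis $\{\mathcal T_w\}$ of $\mathrm H_W$. For $\pi\in\mathrm{NC}(W,c^{-1})$, they show that the leading term at $q=1$ of the coefficient of $\mathcal T_\pi$ is a signed count of reflection subwords.

Their proof rests on the fact that certain coefficients of $\mathbf t^2$ vanish to an unexpectedly high order. They conjecture that these coefficients are zero [DW, Section 10.1].

**Theorem 4.1.** *If $t\in T$ and $\pi\in\mathrm{NC}(W,c^{-1})\setminus\{e,t\}$, then $[\mathcal T_\pi]\mathrm H(\mathbf t^2)=0$.*

The same argument treats simple dual braids (Theorem 4.2) and products of dual generators (Theorem 4.3).

### 1.2. Knots

The subword formula in [DW] for the HOMFLYPT polynomial $P(K;a,z)$ at $z=0$ is signed in general. For torus knots, it is related to the Kirkman and Narayana numbers of the rational associahedra [ARW]. It is natural to ask how much simplicial structure remains for other knots.

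Let $K$ be a knot that is the closure of a positive braid with $\ell$ crossings on $n$ strands. Its genus is $g=(\ell-n+1)/2$. Define $h_K(x)=\sum_jh_j(K)x^j$ by
$$P(K;a,0)=a^{-2g}\,h_K(1-a^{-2}).$$
Ito proved that the $h_j(K)$ are nonnegative, as part of a positivity theorem for the whole HOMFLYPT polynomial [I]. We show that they also satisfy the Kruskal–Katona inequalities.

**Theorem 5.3.** *For every positive braid knot $K$ of genus $g$, there is a simplicial complex on $g$ vertices with exactly $h_j(K)$ faces of cardinality $j$, for all $j$.*

### 1.3. Earlier Work and Scope

Our filtration comes from the skew form $\omega_c$ of Reading and Speyer [RS]. Lemma 3.2 is a form of the restriction property of Cayley transforms used by Brady and Watt [BW]. The new step is to apply the trace of this form to the Hecke algebra.

Section 5 uses Ito's normalization and the classical simplification of positive braids by braid moves and destabilization. The new step there is a comparison between a knot and its smoothing at a prescribed site.

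These results fall short of the largest questions raised in [DW]. We do not prove that positive dual $(c,p)$-conjugators always exist, nor that $\mathbf B_W$ embeds in $\mathrm H_W$. For recent work on rational noncrossing and parking models, see [C, SW].

# Part I. Technique

## 2. Background

### 2.1. Coxeter Groups

Let $V$ be the reflection representation. Normalize all roots by $(\alpha,\alpha)=2$, so that the reflection in $\alpha$ is $v\mapsto v-(v,\alpha)\alpha$. Write $\alpha_s$ for the simple root of $s\in S$, and $\gamma_s$ for the coefficient of $\alpha_s$ in $\gamma\in V$. The support of a root is connected in the Coxeter graph.

For $w\in W$, let $\mathrm{Fix}(w)=\ker(1-w)$ and $\mathrm{Mov}(w)=\mathrm{Fix}(w)^\perp$. By Carter's lemma, the reflection length is $\ell_T(w)=\dim\mathrm{Mov}(w)$. The set $\mathrm{NC}(W,c)$ consists of the $u$ with $\ell_T(u)+\ell_T(u^{-1}c)=r$. Inversion maps it onto $\mathrm{NC}(W,c^{-1})$.

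Call $s$ *initial* in $c$ if $\ell(sc)<\ell(c)$. In that case $scs$ is again a standard Coxeter element. We call conjugation by such an $s$ a *rotation*.

### 2.2. Braid Groups and Hecke Algebras

Write $\mathbf s$ for the Artin lift of $s\in S$. The Hecke algebra has basis $\{\mathcal T_w\}$ over $\mathbb Z[q^{\pm1}]$, with $\mathcal T_s^2=(q-1)\mathcal T_s+q$. Let $\mathrm H\colon\mathbf B_W\to\mathrm H_W^\times$ send $\mathbf s$ to $\mathcal T_s$. The *support* of $X\in\mathrm H_W$ is the set of $w$ with $[\mathcal T_w]X\ne0$.

We use three standard facts about dual lifts; see [B] and [DW, Sections 3–4].

- **(D1)** The lift $\mathbf B_c(c)$ is the Artin lift of $c$, and $\mathbf B_c(s)=\mathbf s$ for $s\in S$. If $s$ is initial and $J=S\setminus\{s\}$, then the elements of $\mathrm{NC}(W,c)$ below $sc$ form $\mathrm{NC}(W_J,sc)$, and $\mathbf B_c$ agrees with $\mathbf B_{sc}$ on them.
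- **(D2)** If $s$ is initial, then $\mathbf B_c(u)=\mathbf s\,\mathbf B_{scs}(sus)\,\mathbf s^{-1}$ for all $u\in\mathrm{NC}(W,c)$.
- **(D3)** Every reflection is carried by some sequence of rotations to an initial simple reflection of the rotated Coxeter element.

In particular, each $\mathbf t$ is conjugate to an Artin generator. Therefore
$$\mathrm H(\mathbf t^2)=(q-1)\mathrm H(\mathbf t)+q.\tag{1}$$

## 3. Filtrations Compatible with Rotation

### 3.1. The Cayley Transform

Since $c$ fixes no nonzero vector, we may define
$$\Omega_c=(1+c)(1-c)^{-1},\qquad \omega_c(v,v')=(\Omega_cv,v').$$
The operator $\Omega_c$ is skew-symmetric. For $w\in W$, set
$$f_c(w)=\mathrm{tr}\big(\Omega_c(1-w)\big),\qquad \phi_c(w)=\tfrac12\big(r-\mathrm{tr}\,w-f_c(w)\big).$$
Skew-symmetry gives $f_c(w^{-1})=-f_c(w)$, so $f_c$ vanishes on involutions. Both statistics are unchanged when $c$ and $w$ are conjugated simultaneously.

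**Lemma 3.1** (cf. [RS]). *Let $s$ be initial in $c$, and put $\alpha=\alpha_s$. For $\gamma\in V$,*
$$\omega_c(\alpha,\gamma)=-\sum_{s'\ne s}\gamma_{s'}(\alpha,\alpha_{s'})=2\gamma_s-(\alpha,\gamma).$$
*If $\gamma$ is a positive root, this number is nonnegative. It is positive unless $\gamma=\alpha$ or $(\alpha,\gamma)=0$.*

*Proof.* Write $c=s_1\cdots s_r$ with $s_1=s$, and write $(1-c)v=\sum_ia_i\alpha_i$. Applying the simple reflections one at a time gives
$$(v,\alpha_i)=a_i+\sum_{j>i}a_j(\alpha_j,\alpha_i),\qquad (cv,\alpha_i)=-a_i-\sum_{j<i}a_j(\alpha_j,\alpha_i).$$
Choose $v$ with $(1-c)v=\alpha_1$ and add the two equations. We obtain $\omega_c(\alpha_1,\alpha_1)=0$ and $\omega_c(\alpha_1,\alpha_i)=-(\alpha_1,\alpha_i)$ for $i>1$. This proves the formula.

For a positive root $\gamma$, each summand contributes nonnegatively. The sum vanishes only if the support of $\gamma$ contains no neighbor of $s$. Since the support is connected, either $\gamma=\alpha$, or the support avoids both $s$ and its neighbors. In the second case, $(\alpha,\gamma)=0$. ∎

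**Lemma 3.2.** *For $u\in\mathrm{NC}(W,c)$, we have $f_c(u)\ge0$, with equality exactly when $u^2=e$. For $\pi\in\mathrm{NC}(W,c^{-1})$, we have $f_c(\pi)\le0$, with equality exactly when $\pi^2=e$, and $\phi_c(\pi)=\ell_T(\pi)$.*

*Proof.* Write $c=uu'$. The spaces $\mathrm{Fix}(u)$ and $\mathrm{Fix}(u')$ have complementary dimensions. They meet trivially because $\mathrm{Fix}(c)=0$.

Let $p$ be the orthogonal projection onto $\mathrm{Mov}(u)$. We claim that
$$p\,\Omega_c(1-u)=p\,(1+u).$$
On $\mathrm{Fix}(u)$, both sides vanish. On $\mathrm{Fix}(u')$, the elements $u$ and $c$ agree, so the identity follows from the definition of $\Omega_c$. This proves the claim.

Since $(1-u)p=1-u$, taking traces gives
$$f_c(u)=\ell_T(u)+\mathrm{tr}\big(u|_{\mathrm{Mov}(u)}\big).$$
This is nonnegative. It is zero exactly when $u$ acts as $-1$ on $\mathrm{Mov}(u)$, that is, when $u^2=e$.

Now take $u=\pi^{-1}$. Then $f_c(\pi)=-f_c(u)$ and $r-\mathrm{tr}\,\pi=\ell_T(u)-\mathrm{tr}(u|_{\mathrm{Mov}(u)})$. The remaining assertions follow. ∎

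### 3.2. Rotation in the Hecke Algebra

Conjugation by $\mathcal T_s$ does not permute the standard basis. However, when $s$ is initial, all of the extra terms move our two statistics in the same direction.

**Proposition 3.3.** *Let $s$ be initial in $c$. Let $w\in W$, and put $x=sws$. Every $y$ in the support of $\mathcal T_s\mathcal T_w\mathcal T_s^{-1}$ satisfies*
$$f_c(y)\ge f_c(x)\qquad\text{and}\qquad\phi_c(y)\le\phi_c(x).$$
*If $w$ is a reflection and $y\neq x$, then $f_c(y)>0$.*

*Proof.* If $sw=ws$, then $\mathcal T_s$ commutes with $\mathcal T_w$, and the support is $\{x\}$. Assume from now on that $sw\ne ws$. With $\alpha=\alpha_s$, none of $w^{\pm1}\alpha$ and $x^{\pm1}\alpha$ equals $\pm\alpha$. Hence applying $s$ does not change the sign of any of these roots.

The product $\mathcal T_s\mathcal T_w$ involves $\mathcal T_{sw}$, and also $\mathcal T_w$ when $w^{-1}\alpha<0$. For any $v\in W$, the product $\mathcal T_v\mathcal T_s^{-1}$ involves $\mathcal T_{vs}$, and also $\mathcal T_v$ when $v\alpha>0$. We have $x\alpha=-sw\alpha$ and $x^{-1}\alpha=-sw^{-1}\alpha$. Thus the only possible elements of the support other than $x$ are:

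1. $xs$, when $x\alpha<0$;
2. $sx$, when $x^{-1}\alpha>0$;
3. $sxs$, when both conditions hold.

Since $1-s$ is the rank-one operator $(\cdot,\alpha)\alpha$, every $v\in W$ satisfies
$$f_c(vs)-f_c(v)=-\omega_c(\alpha,v\alpha),\qquad f_c(sv)-f_c(v)=\omega_c(\alpha,v^{-1}\alpha).\tag{2}$$
Also, $\mathrm{tr}(vs)=\mathrm{tr}(sv)=\mathrm{tr}\,v-(\alpha,v\alpha)$. Together with Lemma 3.1, this gives
$$\phi_c(vs)-\phi_c(v)=(v\alpha)_s,\qquad \phi_c(sv)-\phi_c(v)=-(sv^{-1}\alpha)_s.\tag{3}$$

In case 1, the root $x\alpha$ is negative. By Lemma 3.1 and the first identities in (2) and (3), $f_c$ weakly increases and $\phi_c$ weakly decreases. In case 2, both $x^{-1}\alpha$ and $sx^{-1}\alpha$ are positive, and the second identities give the same conclusion. In case 3, first pass from $x$ to $sx$ as in case 2. Since $sx\alpha<0$, we may then pass to $sxs$ as in case 1.

Finally, suppose $x$ is the reflection in a positive root $\beta$. Since $x$ and $s$ do not commute, $\beta\ne\alpha$ and $(\alpha,\beta)\ne0$. By Lemma 3.1,
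$$\omega_c(\alpha,x^{\pm1}\alpha)=-(\alpha,\beta)\,\omega_c(\alpha,\beta)\ne0.$$
In each of the three cases, the first step therefore increases $f_c$ strictly from $f_c(x)=0$. ∎

For $d\in\mathbb R$, let $F^c_d\subseteq\mathrm H_W$ be the span of the $\mathcal T_w$ with $\phi_c(w)\le d$.

**Corollary 3.4.** *If $s$ is initial in $c$, then $\mathcal T_s\,F^{scs}_d\,\mathcal T_s^{-1}=F^c_d$.*

*Proof.* Since $\phi_{scs}(w)=\phi_c(sws)$, Proposition 3.3 shows that the left side is contained in the right side. The two sides are direct summands of $\mathrm H_W$ of the same rank, so they are equal. ∎

# Part II. Applications

## 4. Noncrossing Supports

**Theorem 4.1.** *Let $t\in T$. Every element $y\ne t$ in the support of $\mathrm H(\mathbf t)$ satisfies $f_c(y)>0$. Consequently,*
$$[\mathcal T_\pi]\mathrm H(\mathbf t^2)=0\qquad\text{for all }\pi\in\mathrm{NC}(W,c^{-1})\setminus\{e,t\}.$$

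*Proof.* We induct on the number of rotations needed to make $t$ simple, which is finite by (D3). If $t$ is simple, then $\mathrm H(\mathbf t)=\mathcal T_t$.

Otherwise, let $s$ give the first rotation, and put $c'=scs$ and $t'=sts$. By (D2),
$$\mathrm H(\mathbf t)=\mathcal T_s\,\mathrm H(\mathbf B_{c'}(t'))\,\mathcal T_s^{-1}.$$
Let $w$ lie in the support of $\mathrm H(\mathbf B_{c'}(t'))$. If $w\ne t'$, then $f_c(sws)=f_{c'}(w)>0$ by induction. Proposition 3.3 then shows that $f_c$ is positive on the whole support of $\mathcal T_s\mathcal T_w\mathcal T_s^{-1}$. If $w=t'$, the last assertion of that proposition shows that $f_c$ is positive on this support except at $t$. This proves the first statement.

By Lemma 3.2, $f_c\le0$ on $\mathrm{NC}(W,c^{-1})$. The second statement now follows from (1). ∎

**Example.** For $c=s_1s_2\in\mathfrak S_3$, we have
$$\mathrm H(\mathbf t_{(13)})=q^{-1}\mathcal T_{s_1s_2s_1}-q^{-1}(q-1)\mathcal T_c.$$
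Here $f_c(c)=1$ and $f_c(c^{-1})=-1$.

**Theorem 4.2.** *For $u\in\mathrm{NC}(W,c)$, every $y$ in the support of $\mathrm H(\mathbf B_c(u))$ satisfies $f_c(y)\ge f_c(u)$. In particular, if $\pi\in\mathrm{NC}(W,c^{-1})$ lies in this support, then $u^2=\pi^2=e$.*

*Proof.* We induct on $r$. The case $u=c$ follows from (D1).

If $u\ne c$, choose a reflection $t$ such that $u$ lies below $tc$ in $\mathrm{NC}(W,c)$. By (D2) and Proposition 3.3, the assertion for $(c,u)$ follows from the assertion for any rotation of $(c,u)$. By (D3), we may therefore assume that $t=s$ is initial.

Put $J=S\setminus\{s\}$. Then $u\in\mathrm{NC}(W_J,sc)$. The two equations in the proof of Lemma 3.1 show that $\omega_c(\alpha_i,\alpha_j)=-(\alpha_i,\alpha_j)$ whenever $i<j$. Hence $\omega_c$ restricts to $\omega_{sc}$ on the span of the simple roots of $J$. Since $W_J$ fixes the orthogonal complement of that span, $f_c$ restricts to $f_{sc}$ on $W_J$. The first assertion follows from (D1) and induction.

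For the second assertion, Lemma 3.2 gives $0\ge f_c(\pi)\ge f_c(u)\ge0$. ∎

Let $m$ be the largest coefficient of a simple root in a root. In type $A$, we have $m=1$.

**Theorem 4.3.** *Let $t_1,\ldots,t_k\in T$ and $j_1,\ldots,j_k\in\mathbb Z$. If $\pi\in\mathrm{NC}(W,c^{-1})$ and $\ell_T(\pi)>mk$, then*
$$[\mathcal T_\pi]\mathrm H(\mathbf t_1^{j_1}\cdots\mathbf t_k^{j_k})=0.$$

*Proof.* We claim that $F^c_d\,\mathrm H(\mathbf t^j)\subseteq F^c_{d+m}$. By (D2), (D3), and Corollary 3.4, we may assume that $t=s$ is initial. Then $\mathcal T_w\mathcal T_s^j$ is supported on $\{w,ws\}$, and the claim follows from (3).

Since $1\in F^c_0$, the product lies in $F^c_{mk}$. On the other hand, $\phi_c(\pi)=\ell_T(\pi)>mk$ by Lemma 3.2. ∎

In type $A$, this bound is sharp: take $\pi=c^{-1}$ and the $r$ simple reflections in reverse order.

## 5. Applications to Knot Theory

### 5.1. Positive Braids

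We use the convention
$$aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\bigcirc)=1.$$
Put $x=1-a^{-2}$. For a positive word $\beta$ of length $\ell$ in the generators $\sigma_1,\ldots,\sigma_{n-1}$, with closure $\widehat\beta$, set
$$N_n(\beta)=a^{\ell-n+1}P(\widehat\beta).$$
The skein relation becomes
$$N_n(\beta\sigma_j^2\beta')=N_n(\beta\beta')+zN_n(\beta\sigma_j\beta').\tag{4}$$
If $\beta$ and $\beta'$ do not use $\sigma_{n-1}$, then
$$N_n(\beta)=\frac xz\,N_{n-1}(\beta),\qquad N_n(\beta\sigma_{n-1}\beta')=N_{n-1}(\beta\beta').\tag{5}$$
The same identities hold for $\sigma_1$, after lowering all remaining indices by one.

If $\widehat\beta=K$ is a knot, then $N_n(\beta)$ has no negative powers of $z$, and its value at $z=0$ is $h_K(x)$.

Suppose instead that $\widehat\beta$ has two components $K_1,K_2$ with linking number $\lambda$. Both components are positive braid knots. A formula of Lickorish and Millett [LM] states that
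$$zP(\widehat\beta)\big|_{z=0}=(a-a^{-1})\,a^{-2\lambda}\,P(K_1;a,0)\,P(K_2;a,0).$$
Exactly $2\lambda$ crossings of $\beta$ involve both components. Hence
$$zN_n(\beta)\big|_{z=0}=x\,h_{K_1}(x)\,h_{K_2}(x).\tag{6}$$

We also need two facts about words in $\mathfrak S_n$.

- **(W1)** A nonreduced word can be changed by braid and commutation moves into one with two equal adjacent letters. This is Tits's word theorem.
- **(W2)** A reduced word can be changed by such moves into one that uses $\sigma_{n-1}$ at most once. This follows from the coset decomposition for $\mathfrak S_{n-1}\subset\mathfrak S_n$. The same holds with $\sigma_1$ in place of $\sigma_{n-1}$.

### 5.2. Closing from Both Sides

By closing strands from either side, we can simplify a positive braid while leaving a chosen pair of adjacent strands open.

**Lemma 5.1.** *Let $\beta$ be a positive word on $n\ge2$ strands, and let $1\le i<n$. There are $A,B\in\mathbb N[x/z,z]$ such that*
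$$N_n(\beta\sigma_i^k)=A\,N_2(\sigma_1^k)+B\,N_2(\sigma_1^{k+1})\qquad\text{for all }k\ge0.$$

*Proof.* We induct on $n$, and then on the length of $\beta$. All moves below are made inside $\beta$.

If $\beta$ is not reduced, then (W1) and (4) express the left side through two shorter words. The coefficients are $1$ and $z$, and the words do not depend on $k$.

Suppose $\beta$ is reduced. If $n=2$, then $\beta$ is empty or equals $\sigma_1$, and the claim is immediate. If $n\ge3$, choose $j\in\{1,n-1\}$ with $j\ne i$. By (W2), we may assume that $\sigma_j$ occurs at most once in $\beta$. It then occurs at most once in $\beta\sigma_i^k$, so (5) removes a strand at the cost of a factor $1$ or $x/z$. ∎

Write $p\preceq p'$ if $p'-p$ has nonnegative coefficients.

**Proposition 5.2.** *Let $\beta$ be a positive word whose closure is a knot $K'$. Let $K$ be the closure of $\beta\sigma_i^2$, and let $K_1,K_2$ be the components of the closure of $\beta\sigma_i$. Then*
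$$h_K=h_{K'}+x\,h_{K_1}h_{K_2}\qquad\text{and}\qquad h_{K_1}h_{K_2}\preceq h_{K'}.$$

*Proof.* The equality follows from (4) and (6).

For the inequality, note that $N_2(1)=x/z$, $N_2(\sigma_1)=1$, and $N_2(\sigma_1^2)=x/z+z$. Lemma 5.1 therefore gives
$$N_n(\beta)=\frac xzA+B,\qquad zN_n(\beta\sigma_i)=zA+(x+z^2)B.$$
The polynomial $N_n(\beta)$ has no negative powers of $z$, and no cancellation occurs in the first expression. Thus $A/z$ and $B$ both lie in $\mathbb N[x,z]$.

Setting $z=0$ in the first identity gives $B|_{z=0}\preceq h_{K'}$. Setting $z=0$ in the second and using (6) gives $B|_{z=0}=h_{K_1}h_{K_2}$. ∎

### 5.3. Simplicial Complexes

The *face polynomial* of a finite simplicial complex $\Gamma$ is $\sum_{F\in\Gamma}x^{|F|}$, where the empty face is included.

We use the Kruskal–Katona theorem [Kr, Ka] in the following form. Suppose $p=\sum_jp_jx^j$ is a face polynomial. For each $j$, take the first $p_j$ subsets of size $j$ of the positive integers in colexicographic order. Together, these sets form a simplicial complex $\Gamma(p)$.

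By construction, $p\preceq p'$ implies $\Gamma(p)\subseteq\Gamma(p')$.

**Theorem 5.3.** *Let $K$ be a knot of genus $g$ that is the closure of a positive braid on $n$ strands. Then $h_K$ is the face polynomial of a simplicial complex with $g$ vertices and faces of cardinality at most $n-1$.*

*Proof.* We induct on $n$, and then on the length of the braid word. For $n=1$, take the complex $\{\varnothing\}$.

Suppose $n\geq 2$ and the word is reduced. Since its closure is a knot, it uses $\sigma_{n-1}$. By (W2), we may assume that it does so exactly once. Destabilizing presents $K$ as a positive braid on $n-1$ strands.

If the word is not reduced, then (W1) and a cyclic shift put it in the form $\beta\sigma_i^2$. Use the notation of Proposition 5.2. The knot $K'$ has genus $g-1$, and the strand numbers of $K_1$ and $K_2$ are positive with sum $n$.

By induction, $h_{K'}$, $h_{K_1}$, and $h_{K_2}$ are face polynomials. Taking a join shows that $p=h_{K_1}h_{K_2}$ is also a face polynomial, of degree at most $n-2$. Proposition 5.2 gives $\Gamma(p)\subseteq\Gamma(h_{K'})$. For a new vertex $*$, the family
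$$\Gamma(h_{K'})\ \cup\ \{F\cup\{*\}:F\in\Gamma(p)\}$$
is therefore a simplicial complex. It has $g$ vertices, its faces have cardinality at most $n-1$, and its face polynomial is $h_{K'}+xp=h_K$. ∎

**Corollary 5.4.** *With $\Gamma$ as in Theorem 5.3,*
$$(-1)^k\,[a^{-2g-2k}]P(K;a,0)=\#\{(G,F):G\subseteq F\in\Gamma,\ |G|=k\}.$$
*Moreover,*
$$(j+1)\,h_{j+1}(K)\le(g-j)\,h_j(K)\qquad\text{and}\qquad [a^{-2g}]P(K;a,0)\le\sum_{j<n}\binom gj.$$

*Proof.* The identity comes from expanding $h_K(1-a^{-2})$. For the first inequality, count inclusions between faces of cardinalities $j$ and $j+1$. For the second, note that the left side is the total number of faces. ∎

**Example.** The theorem fails for quasipositive braids, even when $h_K$ has nonnegative coefficients. Let $K$ be the closure of
$$\sigma_2^{2k+2}\sigma_1^2\sigma_2^{-2k}\cdot\sigma_1\sigma_2.$$
Define $h_K$ using the writhe in place of $\ell$, so that $g=2$.

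Every knot satisfies $P(K;a,a-a^{-1})=1$ and has only even powers of $z$. This gives $h_0=1$ and $h_1=2$. The knot formula of [DW, Section 9] identifies the top coefficient $h_2$ with the signed number of subwords $((23),(12))$ in the pure part of the braid. That number is $k+1$. Thus $h_K=1+2x+(k+1)x^2$, which is not a face polynomial when $k\ge1$.

## 6. Conclusion

### 6.1. Exact Vanishing

We do not know whether Theorem 4.3 holds with $m$ replaced by $1$ in every type. Theorem 4.1 confirms this when $k=1$.

### 6.2. Noncrossing Complexes for Knots

The complexes in Theorem 5.3 are produced by compression, which discards the geometry of the braid. Can they be chosen to be flag, with compatibility of vertices read from a diagram? Such a rule would give a noncrossing model for every positive braid knot.
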